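# Sharp limits on spiral arms built from precessing ellipses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The elliptical periodic orbits of the $x_1$ family can build a spiral density wave when they are stable and do not cross. The amplitudes, pitch angles, and pattern speeds that allow this have been estimated numerically for particular galactic models. We treat the problem analytically for an arbitrary axisymmetric background. For tightly wound arms, the three parameters enter only through $n=\kappa/[2(\Omega-\Omega_{\rm sp})]$ and $\epsilon=k^2A/\kappa^2$, where $A$ and $k$ are the amplitude and radial wavenumber of the spiral potential. Without expanding in the amplitude, we prove that there is a sharp crossing threshold $\epsilon_c(n)<0.6$ between the inner Lindblad and 4:1 resonances. Below it, the density peaks on the imposed arms, and the orbits are stable outside an explicit zone around the 3:1 resonance. For all pitch angles, with at most three exceptions, arbitrarily weak arms produce an unstable band at this resonance, and we obtain its width.

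## 1. Introduction

In the orbital picture of density waves, spiral arms form where nearly elliptical closed orbits crowd together because their orientation turns with radius (Lindblad 1956, Kalnajs 1973). These orbits make up the $x_1$ family (Contopoulos 1975). They can support the arms from the inner Lindblad resonance (ILR) to the 4:1 resonance (Contopoulos and Grosbøl 1986).

The limits of this mechanism have been explored by orbit integration. Pérez-Villegas et al. (2013, 2015) found upper limits on the pitch angle of arms of a given mass. Harsoula et al. (2021, hereafter H21) varied the amplitude, pitch angle, and pattern speed in a Milky Way model. They found that the support fails when the ellipses intersect or become unstable, and they tabulated a limiting pitch angle for stability in nine cases. They inferred that stronger arms must be more open and that faster arms can be tighter. Harsoula et al. (2022) added a bar to the model.

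On the analytical side, the tight-winding equation used below is known. It is the pressureless limit of the gas flow of Roberts (1969) and Shu et al. (1973), and it corresponds to Kalnajs's model of driven pendulums, described by Toomre (1977). Linearizing it gives the estimate $\epsilon=1-n^{-2}$ for the onset of crossing. Unstable strips of $x_1$ at the 3:1 resonance are familiar from computations in barred potentials (Contopoulos and Grosbøl 1989). To our knowledge, neither the nonlinear boundary of the admissible domain nor the stability of the orbits inside it has been established analytically.

We obtain three results. First, we prove that the crossing threshold is sharp and bound it on both sides. It lies below the linear estimate at the 3:1 resonance, and it vanishes at the 4:1 resonance, where that estimate is largest. Second, we show that instability has in general no amplitude threshold. Third, we confine the instability for every amplitude up to crossing. Together these results replace the correlations of H21 by a relation that holds for any rotation curve.

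Section 2 sets up the model. Section 3 treats the crossing of the orbits. Section 4 treats their stability and the role of each parameter, and Sect. 5 lists the conclusions. Two technical steps are given in the appendices.

## 2. Model

We consider test particles in the disk plane, with the rotating-frame Hamiltonian

$$H=\frac{p_r^2}{2}+\frac{p_\varphi^2}{2r^2}-\Omega_{\rm sp}p_\varphi+V_{\rm ax}(r)+W,\qquad W=-A(r)\cos\left[2\varphi+\frac{2\ln(r/r_0)}{\tan\alpha}\right].\tag{1}$$

The functions $V_{\rm ax}$ and $A>0$ are analytic, and the pitch angle $\alpha$ is counted positive. Each Jacobi energy $E_J$ is labeled by the radius $r_c$ of the corresponding circular orbit inside corotation. With the angular velocity $\Omega$, the epicyclic frequency $\kappa$, and $k=2/(r\tan\alpha)$ evaluated at $r_c$, we define

$$n=\frac{\kappa}{2(\Omega-\Omega_{\rm sp})},\qquad \epsilon=\frac{k^2A}{\kappa^2},\qquad \delta=\frac{\tan\alpha}{2}.\tag{2}$$

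The ILR, the 3:1 resonance, and the 4:1 resonance lie at $n=1$, $3/2$, and $2$. In terms of the relative spiral force $F=kA/(r\Omega^2)$,

$$\epsilon=\frac{2\Omega^2}{\kappa^2}\,\frac{F}{\tan\alpha}.\tag{3}$$

We describe an orbit by $\ell=\ln(r/r_c)$ as a function of $\tau=2\varphi+\delta^{-1}\ln(r_c/r_0)$, and denote $d/d\tau$ by a prime. The Jacobi–Maupertuis Lagrangian is $rvg+\Omega_{\rm sp}r^2/2$, where $g^2=\ell'^2+1/4$ and $v^2=2(E_J-V_{\rm ax}-W)+\Omega_{\rm sp}^2r^2$. It gives the exact equation

$$\ell''=g^2\left[1+\frac{4g\Omega_{\rm sp}r}{v}+\frac{r^2\left(\Omega_{\rm sp}^2-\Omega^2(r)\right)-W_\ell+4\ell'W_\tau}{v^2}\right].\tag{4}$$

About the circular orbit, the linear part of the right side is $-n^2\ell-n^2W_\ell/(\kappa r_c)^2$ plus a multiple of $W$. We put $\ell=\delta x$ and keep $\epsilon(r_c)$ fixed. Then $W$ and $W_\tau$ are $O(\delta^2)$, while $W_\ell=\delta\epsilon(\kappa r_c)^2\sin(\tau+x)+O(\delta^2)$. Therefore

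$$x''+n^2x+n^2\epsilon\sin(\tau+x)=\delta\,\mathcal G(x,x',\tau;r_c,\epsilon,\delta),\tag{5}$$

where $\mathcal G$ is analytic, also at $\delta=0$.

Bisymmetric closed orbits are the $2\pi$-periodic solutions of Eq. (5). Let $\Delta$ be the trace of the monodromy matrix over this period, which is half a turn. We call an orbit stable if $|\Delta|<2$ and unstable if $|\Delta|>2$. The spacing of neighboring orbits at a fixed azimuth is

$$U=\frac{\partial\ln r}{\partial\ln r_c}=1+x'+\delta\,r_c\frac{\partial x}{\partial r_c},\tag{6}$$

and they cross when $U$ changes sign.

Equation (5) is invariant under $(\tau,x,\delta)\to(-\tau,-x,-\delta)$. By the implicit function theorem, an odd periodic solution at $\delta=0$ with $\Delta\ne2$ has a unique analytic continuation $x_\delta$. Uniqueness gives $x_{-\delta}(\tau)=-x_\delta(-\tau)$, and hence $U_{-\delta}(\tau)=U_\delta(-\tau)$. The reversal turns the monodromy matrix, whose determinant is one, into a conjugate of its inverse. Thus $\Delta$ is even in $\delta$, and *it depends only on $n$ and $\epsilon$, up to an error $O(\tan^2\alpha)$.*

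At $\delta=0$ we write $y=\tau+x$, $\lambda=n^2$, and $\mu=n^2\epsilon$. The odd periodic solutions are given by

$$y''=\lambda(\tau-y)-\mu\sin y,\qquad y(0)=0,\quad y(\pi)=\pi.\tag{7}$$

The potential minimum is at $y=0$. The spacing is $u=y'$, and the response density is proportional to $1/u$. The $x_1$ orbit is the solution continued in $\epsilon$ from the circular orbit $y=\tau$, for as long as the linearization of the boundary value problem (7) is invertible.

## 3. Extent of the spiral arms

**Result 1.** *In the tight-winding limit there is an analytic function $\epsilon_c(n)$, $1<n<2$, with the following properties.*

*(a) The $x_1$ orbit exists for $0<\epsilon\le\epsilon_c$, and $u$ attains its minimum only at the potential minimum.*

*(b) This minimum decreases strictly from 1 to 0 as $\epsilon$ grows from 0 to $\epsilon_c$. For $\epsilon>\epsilon_c$, the $x_1$ orbits cross wherever they exist.*

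*(c) The threshold satisfies*

$$\frac{|\sin\pi n|}{2n}<\epsilon_c(n)\le\frac{3\,(1-n^{-2/3})}{2J_1'(1)},\tag{8}$$

*where $J_1$ is the Bessel function and $J_1'(1)=0.3251\ldots$ Moreover, $\epsilon_c<0.6$ for all $n$, and $\epsilon_c<0.51$ for $n\ge3/2$.*

*(d) The threshold tends to zero at the ILR and at the 4:1 resonance.*

The proof compares an orbit with its mirror image, in the manner of the moving-plane method (Gidas et al. 1979). We put

$$z=\tau-y,\qquad p=u(0),\qquad Q=\lambda+\mu\cos y,\qquad Lf=f''+Qf.$$

Equation (7) and its derivatives give

$$z''+\lambda z=\mu\sin y,\qquad Lu=\lambda,\qquad Lu'=\mu u^2\sin y,\qquad u'(0)=u'(\pi)=0.\tag{9}$$

We use Sturm comparison in the following form. Suppose that on $(0,T)$ we have $\psi''+q\psi=0$, $\psi>0$, and $f''+qf\ge0$, with $f(0)=0$ and $f'(0)\ge0$. The Wronskian $f'\psi-f\psi'$ is then nonnegative and nondecreasing. This has two consequences:

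- **(S1)** The ratio $f/\psi$ is nondecreasing. It is strictly increasing if $f''+qf>0$.
- **(S2)** If $f>0$ on $(0,T)$ and $f''+qf\not\equiv0$, then $f(T)\neq0$.

Let $w$ solve $Lw=0$ with $w(\pi)=0$ and $w'(\pi)=-1$. We call a solution of Eq. (7) *basic* if $u\ge0$ and $w$ has at most one zero in $(0,\pi)$. The circular orbit is basic for $1<n<2$. Limits of basic solutions are basic, because the zeros of $w$ are simple.

In Steps 1–3, $y$ is any basic solution with $\lambda>1$ and $\mu>0$. Being analytic, it increases strictly, so that $Q$ decreases strictly on $[0,\pi]$.

*Step 1: the zero of $w$.* From Eq. (9),

$$(\lambda-1)\int_0^\pi z\sin\tau\,d\tau=\mu\int_0^\pi\sin y\,\sin\tau\,d\tau>0.$$

A concave $y$ would have $z\le0$, so $u'>0$ somewhere. By (S2) with $f=u'$, the function $w$ vanishes inside every maximal interval on which $u'>0$. Hence there is exactly one such interval, and it contains the only interior zero $\tau_1$ of $w$. We have $w<0$ on $(0,\tau_1)$ and $w>0$ on $(\tau_1,\pi)$.

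*Step 2: reflection.* Write $f_\pm(t)=f(\tau_1\pm t)$ for $0<t<\min(\tau_1,\pi-\tau_1)$. We apply (S1) with $q=Q_-$ and $\psi=-w_-$. Since

$$w_+''+Q_-w_+=(Q_--Q_+)w_+>0,$$

we get $w_+>-w_-$. This forces $\tau_1\le\pi/2$, because $w(\pi)=0$. Next, $d=u_+-u_-$ satisfies

$$d''+Q_-d=(Q_--Q_+)u_+\ge0,\qquad d(0)=0,\quad d'(0)=2u'(\tau_1)>0,$$

so that $u_+>u_-$. The sum $y_++y_-$ therefore increases with $t$ toward $y(2\tau_1)\le\pi$. As $y_+>y_-$, it follows that $\sin y_+>\sin y_-$. Pairing the points $\tau_1\pm t$, and using $w\ge0$ on $[2\tau_1,\pi]$, we obtain

$$\int_0^\pi w\sin y\,d\tau>0,\qquad \int_0^\pi w\,u^2\sin y\,d\tau>0.\tag{10}$$

For any $f$ that vanishes at $0$ and $\pi$,

$$\int_0^\pi w\,Lf\,d\tau=-w(0)f'(0).\tag{11}$$

Taking $f=u'$ shows that $w(0)<0$ and $u''(0)>0$. Since $u''(0)=\lambda-(\lambda+\mu)p$, we also have

$$0\le p<\frac1{1+\epsilon}.\tag{12}$$

*Step 3: the density maximum.* The quantity

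$$\tfrac12u'^2+\tfrac12Q(u^2-p^2)-\lambda(u-p)$$

vanishes at $\tau=0$ and has derivative $Q'(u^2-p^2)/2$. Initially $u>p$. At a first return of $u$ to $p$, this quantity would be negative and also equal to $u'^2/2$, which is impossible. Hence $u>p$ on $(0,\pi]$.

*Step 4: continuation.* Since $w(0)\ne0$, every basic solution continues uniquely and analytically in $(\lambda,\mu)$. Applying Eq. (11) to $L\,\partial_\mu y=-\sin y$ gives

$$\frac{\partial p}{\partial\mu}=\frac{1}{w(0)}\int_0^\pi w\sin y\,d\tau<0.\tag{13}$$

The number of zeros of $w$ is locally constant. By Step 3 and $u''(0)>0$, a nearby solution is therefore basic exactly when its $p$ is nonnegative.

Equations (12) and (13), together with closure under limits, now show that every basic solution continues through basic solutions down to $\mu=0$. For $1<n<2$, the only solution there is $y=\tau$. The basic solutions thus form a single branch, which is $x_1$.

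Appendix A shows that $\epsilon$ is bounded on this branch. The branch must therefore end where $p=0$. This defines $\epsilon_c$, which is analytic by Eq. (13). On any further continuation of $x_1$, $w$ still has one zero but the solution is not basic, so $u<0$ somewhere. This proves (a) and (b). Part (c) is proved in Appendix A.

*Step 5: the two resonances.* Let $\lambda\le4$ and $Z(\tau)=z(\tau)+z(\pi-\tau)$. Then $Z''+\lambda Z\ge0$, $Z(0)=0$, and $Z'(0)=u(\pi)-p>0$. By (S1) with $\psi=\sin n\tau$, we have $Z>0$ on $(0,\pi/2)$, that is,

$$y(\tau)+y(\pi-\tau)<\pi\qquad(0<\tau<\pi/2).\tag{14}$$

On this interval $\sin y(\pi-\tau)>\sin y(\tau)$, and so

$$(\lambda-4)\int_0^\pi z\sin2\tau\,d\tau=\mu\int_0^\pi\sin y\,\sin2\tau\,d\tau<0.$$

Hence no basic solution has $\lambda=4$ and $\mu>0$. By compactness, $\epsilon_c\to0$ as $n\to2$. The limit $n\to1$ follows from Eq. (8). This completes the proof.

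The noncrossing part of a given spiral thus occupies exactly the radii at which $\epsilon(r)<\epsilon_c(n(r))$. In the tight-winding limit, it begins outside the ILR and ends inside the 4:1 resonance.

## 4. Phase-space structure

### 4.1 Periodic orbits in weak spirals

In this subsection the arms need not be tightly wound. We fix $V_{\rm ax}$, $\Omega_{\rm sp}$, and the shape of $A(r)$, and let the normalization of $A$ tend to zero. Let $I$ be a closed interval of radii on which $1<n<2$ and $dn/dr\ne0$, with the 3:1 radius $r_3$ in its interior.

**Result 2.** *There is a complex polynomial $P(\delta)$ of degree at most six, with*

$$P(0)=\frac{639}{5600}\left(\frac94\right)^3\simeq1.300,$$

*that vanishes for at most three pitch angles. For every other pitch angle and every sufficiently small amplitude, the $x_1$ family in $I$ is unstable on exactly one interval $(r_-,r_+)$ and stable outside its closure. With $\epsilon=\epsilon(r_3)$, we have $r_\pm=r_3+O(\epsilon^2)$ and*

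$$r_+-r_-=\frac{2\,|P(\delta)|}{3\,|dn/dr|}\,\epsilon^3\,[1+O(\epsilon^2)].\tag{15}$$

The cubic order is the one expected for the third instability interval of a Hill equation (Levy and Keller 1963). What has to be shown is that its coefficient does not vanish.

*Proof.* Since $n$ is not an integer, the circular orbit continues analytically in $\epsilon$. Equation (4) is Lagrangian. Multiplying a variation of $\ell$ by the periodic factor $(rv/g^3)^{1/2}$ therefore brings its variational equation to the form

$$f''+\Big[n^2+\sum_{j\ge1}\epsilon^jQ_j(\tau)\Big]f=0.\tag{16}$$

At $\delta=0$ the bracket is $Q$. The amplitude and $\tau$ enter Eq. (4) only through $\epsilon e^{\pm i\tau}$. Thus $Q_j$ contains only the harmonics $j,j-2,\ldots,-j$. Let $q_j$ be its coefficient of $e^{ij\tau}$.

The Taylor coefficients of Eq. (4) in $\ell$, $\ell'$, and $A(r_c)$ are polynomials in $1/\delta$, and $A(r_c)\propto\epsilon\delta^2$. Hence $q_j$ is $\delta^{2j}$ times a polynomial in $1/\delta$. By Eq. (5) it is regular at $\delta=0$, so it is a polynomial in $\delta$ of degree at most $2j$. The symmetry of Sect. 2 gives $q_j(-\delta)=\overline{q_j(\delta)}$.

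We have $\Delta=2\cos2\pi n+O(\epsilon)$, so instability is possible only near $n=3/2$. There it occurs exactly when the two small antiperiodic eigenvalues of the operator in Eq. (16) have opposite signs (Magnus and Winkler 1966). We expand in $e^{im\tau}$, with $m$ a half-integer, and eliminate all modes except $m=\pm3/2$. This leaves the Hermitian matrix

$$\begin{pmatrix}D&\gamma\\ \bar\gamma&D\end{pmatrix},\qquad D=n^2-\frac94+O(\epsilon^2),$$

and the condition for instability becomes $|D|<|\gamma|$.

At third order, the two modes are coupled directly, through one of the modes $\pm1/2$, or through both. Therefore

$$\gamma=\epsilon^3\left[q_3-\frac{2q_1q_2}{n^2-1/4}+\frac{q_1^3}{(n^2-1/4)^2}\right]+O(\epsilon^5).$$

At $r_3$ the bracket is the polynomial

$$P=q_3-q_1q_2+\tfrac14q_1^3.\tag{17}$$

If $P\ne0$, solving $D=\pm|\gamma|$ for $r_c$ gives Eq. (15).

It remains to find $P(0)$. For $\lambda=9/4$, Eq. (9) gives

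$$z=\tfrac45\mu\sin\tau+\tfrac8{35}\mu^2\sin2\tau+O(\mu^3),$$

and hence

$$Q=\lambda+\mu\cos\tau+\tfrac25\mu^2(1-\cos2\tau)+\tfrac6{175}\mu^3(\cos\tau-\cos3\tau)+O(\mu^4).$$

Thus $q_1=\lambda/2$, $q_2=-\lambda^2/5$, and $q_3=-3\lambda^3/175$, so that

$$P(0)=\lambda^3\left(-\frac3{175}+\frac1{10}+\frac1{32}\right)=\frac{639}{5600}\lambda^3.$$

In particular, $P$ is not identically zero. Its real roots come in pairs $\pm\delta$, so at most three are positive. This completes the proof.

### 4.2 Periodic orbits at finite amplitude

We return to the tight-winding limit and consider the whole domain $1<n<2$, $0<\epsilon\le\epsilon_c(n)$.

**Result 3.** *In this domain the following hold.*

*(a) We have $\Delta<2$, so stability can be lost only through the multiplier $-1$ of the half-turn map.*

*(b) The $x_1$ orbit is stable unless*

$$\frac{3}{2\sqrt{1+\epsilon}}<n<\frac{3+\pi^{-1}\,{\rm artanh}\,\epsilon}{\sqrt{1+\epsilon}+\sqrt{1-\epsilon}}.\tag{18}$$

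*In particular, it is stable whenever $n\le1.18$ or $n\ge1.65$.*

*(c) A curve on which $\Delta=-2$ joins $(n,\epsilon)=(3/2,0)$ to the crossing threshold. Every point of this curve, with finitely many exceptions, is an endpoint of an interval of $n$ in which the orbit is unstable.*

*Proof.* Let $c$ and $s$ solve $Lf=0$, with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$. Since $Q$ is even (Magnus and Winkler 1966),

$$\Delta-2=4c'(\pi)s(\pi),\qquad \Delta+2=4c(\pi)s'(\pi).\tag{19}$$

The Wronskian of $s$ and $w$ gives $s(\pi)=w(0)<0$. Appendix B shows that $c'(\pi)>0$. This proves (a).

For (b), note that $Q>0$ because $\epsilon<1$. The phase defined by $\tan\theta=\sqrt Q\,f/f'$ obeys

$$\theta'=\sqrt Q+\frac{Q'}{4Q}\sin2\theta.$$

Let $\Theta_c$ and $\Theta_s$ be its increments over $[0,\pi]$ for $f=c$ and $f=s$. Both equal $n\pi$ at $\epsilon=0$. They remain in $(\pi,2\pi)$, because $c'(\pi)$ and $s(\pi)$ never vanish. By Eq. (19), $\Delta+2$ has the sign of $\cos\Theta_c\cos\Theta_s$. The orbit is therefore stable when both increments lie on the same side of $3\pi/2$.

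If $n^2(1+\epsilon)\le9/4$, then $Q<9/4$ on $(0,\pi]$. Sturm comparison then makes both increments smaller than $3\pi/2$.

In the other direction, Eq. (14) gives $\int_0^\pi\cos y\,d\tau>0$. As a function of $\cos y$, $\sqrt Q$ is concave and lies above its chord. Since $Q$ is also monotonic, both increments exceed

$$\frac{n\pi}{2}\left(\sqrt{1+\epsilon}+\sqrt{1-\epsilon}\right)-\frac14\ln\frac{1+\epsilon}{1-\epsilon}.$$

This is at least $3\pi/2$ once $n$ reaches the right side of Eq. (18). The values 1.18 and 1.65 follow from the bounds 0.6 and 0.51 of Result 1.

For (c) we use analytic continuation of curves, as in global bifurcation theory (Buffoni and Toland 2003). The function $c(\pi)$ is analytic near the compact region $1.18\le n\le1.65$, $0\le\epsilon\le\epsilon_c$. It has no zero on the two sides. On $\epsilon=0$ it has a single, simple zero at $n=3/2$.

By the Newton–Puiseux theorem, its zero set consists of finitely many arcs and points, and each arc has a unique analytic continuation through an interior singular point. The curve starting at $(3/2,0)$ can neither stop in the interior nor repeat an arc. It therefore reaches $\epsilon=\epsilon_c$.

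Near its start, both $\partial c(\pi)/\partial n$ and $s'(\pi)$ are nonzero for $\epsilon>0$, the latter because $P(0)\ne0$. By analyticity, each has finitely many zeros along the curve. At every other point, $\Delta+2$ changes sign with $n$. This completes the proof.

Part (a) also carries Results 1 and 3 over to the Hamiltonian (1), because the continuation of Sect. 2 applies up to and including $\epsilon_c$. At the threshold, the minimum of $u$ is unique and nondegenerate. Near it, $\min U$ is therefore analytic and even in $\delta$. By Eq. (13), *the orbits of the full model begin to cross at $\epsilon=\epsilon_c(n)+O(\tan^2\alpha)$*, uniformly on compact intervals of radii with $1<n<2$. Their trace $\Delta$ has an error of the same order.

### 4.3 Parametric study

#### 4.3.1 Role of the amplitude

By Eq. (3), the ellipses at a given radius do not cross if and only if

$$\frac{F}{\tan\alpha}<\frac{\kappa^2}{2\Omega^2}\;\epsilon_c\!\left(\frac{\kappa}{2(\Omega-\Omega_{\rm sp})}\right)+O(\tan^2\alpha).\tag{20}$$

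This relation links all three parameters, and the function $\epsilon_c$ is the same for every galaxy. For a flat rotation curve, the prefactor $\kappa^2/(2\Omega^2)$ equals one. To leading order, $F<0.6\tan\alpha$ is then necessary at every radius between the two resonances, whatever the pattern speed.

#### 4.3.2 Role of the pitch angle

Arms that span most of the region between the ILR and the 4:1 resonance pass through $r_3$, where $1/3<\epsilon_c<0.51$. To leading order, their orbits avoid crossing there exactly when

$$\tan\alpha>C\,\frac{\sqrt{A(r_3)}}{r_3\,\kappa(r_3)},\qquad 2.80<C=\frac{2}{\sqrt{\epsilon_c(3/2)}}<3.47.\tag{21}$$

#### 4.3.3 Role of the pattern speed

The pattern speed enters Eq. (21) only through $r_3$. When $\Omega-\kappa/3$ decreases outward, a faster pattern has a smaller $r_3$. Faster arms can then be tighter precisely where $A/(r\kappa)^2$ increases outward.

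The sign of this correlation therefore depends on the model. For a flat rotation curve and an amplitude that falls with radius, faster arms must be more open.

### 4.4 Comparison with numerical models and observations

Table 1 lists the nine limiting pitch angles of H21. For each one, we substituted their potential into Eq. (2) at $r_3$. We adopted a halo scale of 12 kpc (Pettitt et al. 2014), which H21 do not list.

**Table 1.** Limiting pitch angles of H21, with $\epsilon(r_3)$ in parentheses. Frequencies are in km s$^{-1}$ kpc$^{-1}$, and the spiral density $\rho_0$ is in $10^7M_\odot$ kpc$^{-3}$.

| $\Omega_{\rm sp}$ | $r_3$ (kpc) | $\kappa(r_3)$ | $\rho_0=5$ | $\rho_0=15$ | $\rho_0=30$ |
|---|---|---|---|---|---|
| 10 | 13.6 | 23.0 | 1° (1.3) | 9° (0.8) | 16° (0.9) |
| 15 | 9.4 | 35.4 | 1° (1.1) | 5° (1.3) | 15° (1.0) |
| 20 | 7.2 | 49.0 | 1° (0.7) | 4° (1.1) | 7° (1.5) |

The angles range over a factor of 16, whereas $\epsilon$ stays between 0.7 and 1.5. This is consistent with the reduction of Sect. 2. All nine values exceed the crossing threshold, so Eq. (21) is the more restrictive condition.

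By Result 2, the table cannot mark the first appearance of instability. It presumably marks where the instability becomes extensive. Indeed, H21 report a short unstable interval for $\rho_0=15$, $\Omega_{\rm sp}=15$, and $\alpha=13^\circ$, well above the tabulated $5^\circ$.

Their three models with $\alpha=13^\circ$ and $\Omega_{\rm sp}=15$ have $\epsilon(r_3)\simeq0.19$, $0.58$, and $1.17$. The first is reported to be stable throughout. For this model, Eq. (15) with $P\simeq P(0)$ predicts an unstable band about 30 pc wide, far narrower than the 1 kpc spacing of their phase portraits. The third lies well above $\epsilon_c$, and H21 find its ellipses intersecting at all radii.

For a flat rotation curve and $\alpha=13^\circ$, the leading term of Eq. (20) puts the limiting force at $r_3$ between 7.7% and 11.8%. This is comparable to the observed ceiling of 10–15% quoted by H21.

## 5. Conclusions

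We studied the $x_1$ family between the ILR and the 4:1 resonance for an arbitrary axisymmetric background.

1) For tightly wound arms, the ellipses are free of crossings exactly when Eq. (20) holds. Their density then peaks on the imposed arms. The threshold is universal, is smaller than 0.6, and vanishes at both resonances.

2) All noncrossing ellipses are stable outside the zone (18). Within that zone, unstable orbits occur from zero amplitude up to the crossing threshold.

3) For all but at most three pitch angles, arbitrarily weak arms destabilize $x_1$ near the 3:1 resonance, in a band whose width is given by Eq. (15).

4) The correlation between amplitude and pitch angle imposed by crossing is general. The sign of the corresponding correlation with the pattern speed depends on the radial profile of the arms.

These results concern planar test particles and linear stability. We have not computed the constants in the $O(\tan^2\alpha)$ terms. The exact edges of the unstable set inside the zone (18), and the stability of the orbits after they cross, remain open.

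## Appendix A: Bounds on the crossing threshold

*Lower bound.* We solve the first relation of Eq. (9) by variation of constants and impose $z(\pi)=0$. For a basic solution this gives

$$(1-p)\,|\sin n\pi|=\mu\int_0^\pi\sin[n(\pi-\tau)]\,\sin y\,d\tau<\frac{2\mu}{n}=2n\epsilon,$$

because $0\le\sin y\le1$ and the kernel has a single positive arch. Setting $p=0$ gives the lower bound in Eq. (8).

*Two general relations.* For a basic solution, we regard $h=u^2/2$ as a function of $y$. Then $h_y=u'$ and

$$h_{yy}=\frac\lambda u-Q.\tag{A.1}$$

Differentiation shows that

$$E\equiv\tfrac12h_y^2+Qh-\lambda u=E(0)-\mu\int_0^yh(\tilde y)\sin\tilde y\,d\tilde y,\tag{A.2}$$

and $E(0)\le0$ by Eq. (12).

Let $\chi\ge0$ be concave on $[y_0,\pi]$, with $\chi(y_0)=0$ and $\chi_y(\pi)=0$. We multiply Eq. (A.1) by $\chi$, integrate twice by parts, and apply the inequality of arithmetic and geometric means:

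$$\int_{y_0}^\pi\chi Q\,dy+(\chi_yh)\big|_{y_0}=\int_{y_0}^\pi\left(\frac{\lambda\chi}{u}+\frac{|\chi_{yy}|u^2}{2}\right)dy\ge\frac32\int_{y_0}^\pi\left(\lambda^2\chi^2|\chi_{yy}|\right)^{1/3}dy.\tag{A.3}$$

*Finiteness.* Take $\chi=-\cos y$ and $y_0=\pi/2$. With $\xi=n^{-2/3}$ and $h_*=h(\pi/2)$, Eq. (A.3) becomes

$$\frac\pi4\epsilon\le1-\frac32\xi+h_*\xi^3.\tag{A.4}$$

At $y=\pi/2$, the inequality $E\le0$ gives $u\le2$, so $h_*\le2$. Thus $\epsilon$ is bounded, as required in Step 4. From here on we take $\epsilon=\epsilon_c$, so that $p=0$ and $E(0)=0$.

*Upper bound in Eq. (8).* Take $y_0=0$ and the cycloid $y=\vartheta-\sin\vartheta$, $\chi=1-\cos\vartheta$, for which $\chi_{yy}=-\chi^{-2}$. The boundary term vanishes, since $\chi_y=O(y^{-1/3})$ and $h=O(y^{4/3})$. Furthermore,

$$\int_0^\pi\chi\,dy=\frac{3\pi}2,\qquad\int_0^\pi\chi\cos y\,dy=-\int_0^\pi\sin(\vartheta-\sin\vartheta)\sin\vartheta\,d\vartheta=-\pi J_1'(1).$$

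Equation (A.3) gives $\epsilon_cJ_1'(1)\le\frac32(1-\xi)$, as stated.

*Uniform bounds.* Suppose first that $\epsilon_c\le1$. By Steps 1 and 2, $u$ increases on an initial interval and is nonincreasing afterward. On the increasing part, and for $y\le\pi/2$, Eq. (A.2) gives $-E\le\mu h\le Qh$. Therefore

$$(u^{3/2})_{yy}=-\tfrac32u^{-5/2}(E+Qh)\le0$$

there. It follows that $u^{3/2}/y$ is nonincreasing on all of $(0,\pi/2]$, so that $h\ge h_*(2y/\pi)^{4/3}$.

The measure $\sin y\,dy$ on $[0,\pi/2]$ has mass one and mean one. Jensen's inequality then gives

$$\int_0^{\pi/2}h\sin y\,dy\ge\beta h_*,\qquad\beta=(2/\pi)^{4/3}=0.5476\ldots$$

At $y=\pi/2$, Eq. (A.2) now gives $u\le2/(1+\beta\epsilon_c)$. Equation (A.4) becomes

$$\frac\pi4\epsilon_c\le1-\frac32\xi+\frac{2\xi^3}{(1+\beta\epsilon_c)^2}.\tag{A.5}$$

The right side decreases with $\epsilon_c$ and is convex in $\xi$, so it suffices to check the endpoints of each range of $\xi$.

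- For $\xi\ge7/8$, Eq. (8) already gives $\epsilon_c<0.58$.
- For $2^{-2/3}\le\xi\le7/8$ and $\epsilon_c\ge0.6$, the right side of Eq. (A.5) is below 0.447 and the left side exceeds 0.471, which is a contradiction.

Thus $\epsilon_c\le1$ implies $\epsilon_c<0.6$. Since $\epsilon_c$ is continuous and tends to zero as $n\to1$, it stays below 0.6 throughout.

Finally, suppose that $3/2\le n<2$ and $\epsilon_c\ge0.51$. The right side of Eq. (A.5) is then below 0.399, while the left side exceeds 0.400. Hence $\epsilon_c<0.51$ in this range.

## Appendix B: Absence of the multiplier $+1$

We show that $c'(\pi)>0$ for $0\le\epsilon\le\epsilon_c$. Put $\eta=u'c-uc'$. Then

$$\eta(0)=0,\qquad\eta'=\lambda c,\qquad\eta(\pi)=-u(\pi)c'(\pi).$$

As a function of $y\in(0,\pi]$, $\eta$ satisfies

$$\eta_{yy}+\lambda u^{-3}\eta=0.\tag{B.1}$$

Using Eq. (A.1) and $(\lambda c'+Q\eta)'=Q'\eta$, we also obtain

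$$\eta h_{yy}-\eta_yh_y=-\lambda c'-Q\eta=\mu\int_0^y\eta\sin\tilde y\,d\tilde y.\tag{B.2}$$

These relations remain valid when $p=0$.

At $\epsilon=0$, the function $\eta=n\sin n\tau$ has one interior zero, and $\eta(\pi)<0$. Suppose that $\eta(\pi)$ first vanishes at some $\epsilon\le\epsilon_c$. The zeros of $\eta(\tau)$ are simple, so at this amplitude it has at most one interior zero. Equation (B.2) gives

$$\int_0^\pi\eta\sin y\,dy=0.\tag{B.3}$$

Let $(0,y_b)$ be the interval on which $h_y>0$. If $\eta$ were positive throughout it, the left side of Eq. (B.2) would be nonpositive at $y_b$ and the right side positive. Hence $\eta$ has exactly one interior zero $y_1$, and $h_y(y_1)>0$. It is positive before $y_1$ and negative after it.

We now reflect in the variable $y$, writing $f_\pm=f(y_1\pm t)$ for $0<t<\min(y_1,\pi-y_1)$. Let $d=h_+-h_-$. Equation (A.1) and the convexity of $1/u=(2h)^{-1/2}$ give

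$$d_{tt}+\lambda u_-^{-3}d\ge2\mu\sin y_1\sin t>0.$$

By (S1) with $\psi=\eta_-$, we have $d>0$, that is, $u_+>u_-$. The function $f=-\eta_+$ therefore satisfies

$$f_{tt}+\lambda u_-^{-3}f=\lambda(u_-^{-3}-u_+^{-3})f>0.$$

A second use of (S1) gives $-\eta_+>\eta_-$. Since $\eta(\pi)=0$, this forces $y_1\le\pi/2$, and so $\sin(y_1+t)\ge\sin(y_1-t)$. Pairing the reflected points, and using $\eta\le0$ on $[2y_1,\pi]$, we find $\int_0^\pi\eta\sin y\,dy<0$. This contradicts Eq. (B.3).

Hence $\eta(\pi)$ stays negative, and $c'(\pi)>0$ throughout the domain.
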